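\documentclass[12pt]{amsart}

\usepackage[textheight=240mm, textwidth=169mm, top=20mm, centering]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ot}{\otimes}
\newcommand{\otL}{\otimes^{\mathbf{L}}}
\newcommand{\ol}{\overline}
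\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\qedd}{\hfill $\triangleleft$}

\begin{document}

\title[Direct images with nef coefficients]
{Universality of direct images of adjoint bundles\\ with nef coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the complexes which occur as $Rf_*(K_{X/Y}\ot L)$ for a smooth morphism $f$ of projective manifolds and a nef line bundle $L$: every bounded complex of vector bundles in non-negative degrees occurs, with rationally connected fibers.
The semi-positivity, torsion-freeness, vanishing and decomposition theorems therefore all fail for nef coefficients.
We also prove a derived form of local freeness and nefness which does hold for all nef $L$ and all weakly semi-stable $f$.
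As applications, the moduli part of a generalized klt-trivial fibration can be any Cartier divisor, and weak positivity fails for generalized klt pairs in every degree.
\end{abstract}

\maketitle

\section{Introduction}

The positivity theorems for direct images of adjoint bundles assume more than they return.
For a weakly semi-stable K\"ahler morphism $f:X\to Y$ and a Nakano semi-positive vector bundle $M$, Fujino and Takayama \cite{FT} proved that all $R^qf_*(K_{X/Y}\ot M)$ are locally free and, under a mild condition on the toroidal structure, that $f_*(K_{X/Y}\ot M)$ is metrically nef.
This conclusion cannot serve as the hypothesis of a second application, since a nef bundle need not be semi-positive.
The gap matters in the minimal model program, where generalized pairs (\cite{BZ}, \cite{HP}) carry a class that is only known to be nef.
In this paper we describe the direct images when the coefficient is an arbitrary nef line bundle.
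The main theorem says that they satisfy no constraint at all.

\begin{thm}\label{mt}
Let $Y$ be a smooth projective variety of dimension $m$, and let $E^\bullet=[E^0\to\cdots\to E^k]$ be any complex of vector bundles on $Y$, placed in degrees $0,\ldots,k$.
Then there exist a smooth projective variety $X$, a smooth morphism $f:X\to Y$ with rationally connected fibers, and a nef line bundle $L$ on $X$ such that
$$
	Rf_*(K_{X/Y}\ot L)\simeq E^\bullet \quad\text{in } D^b(Y).
$$
Moreover, $L$ can be chosen to have defect $k+m$ over $Y$ (see \ref{defect}), and this number cannot be lowered in general.
\end{thm}

Conversely, the derived direct image of any line bundle under a flat projective morphism to $Y$ is represented by a complex of this form, so that \ref{mt} is a complete description.
The defect in the statement measures how far $L$ is from being big on the fibers.

\begin{dfn}\label{defect}
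Let $f:X\to Y$ be a surjective morphism of projective varieties whose general fiber $F$ is irreducible of dimension $n$, and let $L$ be a nef line bundle on $X$.
The {\it defect} of $L$ over $Y$ is
$$
	\delta(L/Y):=n-\nu(L|_F),
$$
where $\nu(L|_F)$ is the numerical dimension, that is, the largest integer $\nu$ such that $c_1(L|_F)^\nu$ is not numerically trivial.
\qedd
\end{dfn}

Once the defect is fixed, some positivity survives.
We call a coherent sheaf $\CF$ on $Y$ {\it nef} if, for every morphism $\gamma$ from a smooth projective curve to $Y$, every invertible quotient of $\gamma^*\CF$ has non-negative degree.

\begin{thm}\label{pos}
Let $f:X\to Y$ be a weakly semi-stable morphism of projective varieties with connected fibers, and let $L$ be a nef line bundle on $X$ of defect $\delta$ over $Y$.
Then $Rf_*(K_{X/Y}\ot L)$ is represented by a complex
$$
	F^0\to F^1\to\cdots\to F^\delta
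$$
of nef vector bundles.
In particular, $R^qf_*(K_{X/Y}\ot L)=0$ for $q>\delta$, and $R^\delta f_*(K_{X/Y}\ot L)$ is nef.
\end{thm}

For $\delta=0$, this is the familiar statement that $f_*(K_{X/Y}\ot L)$ is a nef vector bundle, which is due to Mourougane \cite{Mo} when $f$ is smooth.
The next corollary shows that $f_*(K_{X/Y}\ot L)$ is arbitrary as soon as $\delta=1$.
It also shows that the theorems of Fujita \cite{Ft}, Kawamata \cite{Ka}, Koll\'ar \cite{Ko86} and Green--Lazarsfeld \cite{GL} do not extend to nef coefficients.

\begin{cor}\label{cor}
Let $Y$ be a smooth projective variety.
Each of the following can be achieved with a smooth projective morphism $f:X\to Y$ with rationally connected fibers and a nef line bundle $L$ on $X$.
\begin{itemize}
\item[(i)]
The sheaf $f_*(K_{X/Y}\ot L)$ is a prescribed vector bundle.
One may require in addition either that all higher direct images vanish, or that $\delta(L/Y)=1$.
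\item[(ii)]
For a given $q\ge1$, the sheaf $R^qf_*(K_{X/Y}\ot L)$ is a prescribed coherent sheaf.
\item[(iii)]
If $\dim Y\ge2$, the complex $Rf_*(K_{X/Y}\ot L)$ is not the direct sum of its shifted cohomology sheaves.
\item[(iv)]
If $Y$ is an abelian variety, then for some $q$ the set
$\{P\in\Pic^0(Y)\mid H^q(X,K_X\ot L\ot f^*P)\ne0\}$
is a prescribed Zariski closed subset of $\Pic^0(Y)$.
\end{itemize}
\end{cor}

We turn to generalized pairs.
The moduli part of a generalized lc-trivial fibration is known to be b-nef if the boundary is effective over the generic point of the base, or if the nef part is relatively semi-ample (see \cite{Fi} and \cite[\S 2]{JLX}).
Jiao, Liu and Xie \cite[\S 2.4]{JLX} point out that the general case is not settled in the literature.
Part (1) below answers it in the negative; the definitions are recalled in \S 6.
Part (2) shows that Viehweg's weak positivity theorem \cite{Vi} fails for generalized klt pairs, even with zero boundary.

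\begin{thm}\label{gp}
Let $Y$ be a smooth projective variety.

{\rm (1)} For every Cartier divisor $\Lambda$ on $Y$, there is a generalized klt-trivial fibration $f:(X,B+L)\to Y$, with $f$ smooth and $L$ a nef Cartier divisor on $X$, whose moduli b-divisor is the Cartier closure $\ol\Lambda$ of $\Lambda$.

{\rm (2)} For every globally generated line bundle $A$ on $Y$, there exist a smooth projective morphism $f:X\to Y$ with connected fibers and a nef line bundle $L$ on $X$ such that $K_{X/Y}\ot L$ is nef and $A^{-\ell}$ is a direct summand of $f_*\big((K_{X/Y}\ot L)^{\ell}\big)$ for every $\ell\ge1$.
\end{thm}

The same method gives two further results.
The section ring of any line bundle is the section ring of a nef line bundle (\ref{ring}).
Every complex $E^\bullet$ also occurs if Nakano semi-positivity is replaced with Griffiths positivity, even for a product family (\ref{Gp}).

Let us compare these statements with earlier work.
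Examples of Wi\'sniewski and H\"oring \cite{Ho} show that nefness of direct images can be destroyed by non-reduced fibers or by singularities of $X$.
Here $f$ is smooth, and the failure comes from $L$ alone.
Birkar and Hacon \cite{BH} found other pathologies in families of generalized pairs.
The basic nef line bundle without a semi-positive metric comes from Atiyah's non-split extension on an elliptic curve (\cite{At}, \cite[Example 1.7]{DPS}).
Our starting point is to let such an extension vary over $Y$.

The simplest case is the following.
Let $C$ be an elliptic curve and $Y=\BP^1$.
The surjection $\CO^{\oplus2}\to\CO(1)$ on $Y$, multiplied by a generator of $H^1(C,\CO_C)$, defines an extension
$$
	0\to\CO(1)\to V\to\CO^{\oplus2}\to0
$$
on $C\times Y$, and $V$ is nef.
Along $C$, the only sections of the quotient which lift to $V$ are those in the kernel $\CO(-1)$ of that surjection.
For the fourfold $X=\BP(V)$ and $L=\CO_{\BP(V)}(5)$, one obtains
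\begin{equation}\label{first}
	f_*(K_{X/Y}\ot L)\cong\CO(3)\oplus\CO(1)\oplus\CO(-1).
\end{equation}
To prove \ref{mt}, we have to remove the positive summands and the higher direct images.
We replace $C$ with a product of hyperelliptic curves having large cyclic automorphism groups, and isolate the desired complex as one isotypic component.
A second construction then removes the group without changing this component and without losing nefness or smoothness.

The paper is arranged as follows.
In \S 2 we prove \ref{pos} by Viehweg's fiber product trick, which was used for weakly semi-stable morphisms in \cite{Fn}.
The removal of finite groups is carried out in \S 3, and the isotypic components are computed in \S 4.
We deduce \ref{mt} and \ref{cor} in \S 5, and \ref{gp} in \S 6.
Griffiths positive coefficients are treated in \S 7.

We work over $\BC$.
Throughout, $Y$ is a smooth projective variety of dimension $m$, and $D^b(Y)$ is its bounded derived category of coherent sheaves.
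The bundle $\BP(V)$ parametrizes one-dimensional quotients.
We freely use that pull-backs, quotients and extensions of nef vector bundles are nef (\cite[Theorem 6.2.12]{La}).
Since nefness and metric nefness agree on projective manifolds, our examples apply to the K\"ahler setting of \cite{FT} as well.
On the other hand, we prove \ref{pos} only for projective varieties.

\section{Weak semi-stability and the top direct image}

We begin with two lemmas on complexes.

\begin{lem}\label{cores}
Every complex $E^0\to\cdots\to E^k$ of vector bundles on $Y$ is quasi-isomorphic to a complex $F^0\to\cdots\to F^k$ of vector bundles in which $F^0,\ldots,F^{k-1}$ are direct sums of very ample line bundles.
\end{lem}

\begin{proof}
We modify the complex for $q=0,\ldots,k-1$ in turn.
Embed $E^q$ as a sub-bundle of a direct sum $F^q$ of very ample line bundles.
Replace $E^q$ with $F^q$, and $E^{q+1}$ with the push-out $(F^q\oplus E^{q+1})/E^q$, which is a vector bundle.
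The old complex is a subcomplex of the new one, and the quotient $[F^q/E^q\xrightarrow{\sim}F^q/E^q]$ is acyclic.
\end{proof}

The second lemma is a form of Castelnuovo--Mumford regularity.

\begin{lem}\label{reg}
Let $A$ be a very ample line bundle on $Y$.
Suppose that $\CD\in D^b(Y)$ satisfies $\CH^q(\CD)=0$ for $q>e$, and $H^{e+i}(Y,\CD\ot A^{-i})=0$ for $1\le i\le m$.
Then $\CH^e(\CD)$ is globally generated.
\end{lem}

\begin{proof}
Fix $y\in Y$, and let $\Gamma\ni y$ be a finite scheme cut out by $m$ members of $|A|$.
The Koszul resolution of $\CI_\Gamma$ has a direct sum of copies of $A^{-i}$ in degree $1-i$, for $1\le i\le m$.
The assumption therefore gives $H^{e+1}(Y,\CD\otL\CI_\Gamma)=0$.
Hence
$$
	H^e(Y,\CD)\to H^e(Y,\CD\otL\CO_\Gamma)=H^0(Y,\CH^e(\CD)\ot\CO_\Gamma)
$$
is surjective.
This map factors through $H^0(Y,\CH^e(\CD))$, and we conclude by Nakayama's lemma.
\end{proof}

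Recall from \cite{AK} that $f:X\to Y$ is weakly semi-stable if $Y$ is smooth and $f$ is equi-dimensional, has reduced fibers, and is toroidal for toroidal structures $U_X\subset X$ and $U_Y\subset Y$ with $U_X=f^{-1}(U_Y)$.
Smooth morphisms are a special case.
Such an $f$ is flat, and $X$ has rational Gorenstein singularities (\cite[\S 6]{AK}).

We use the following version of the Kawamata--Viehweg vanishing theorem (\cite[Example 4.3.7]{La}).
If $N$ is a nef line bundle on a smooth projective variety $X'$, then $H^q(X',K_{X'}\ot N)=0$ for $q>\dim X'-\nu(N)$.
By passing to a resolution, the same holds when $X'$ has rational singularities.

\begin{proof}[Proof of \ref{pos}]
Set $\CC:=Rf_*(K_{X/Y}\ot L)$ and $n:=\dim X-m$.

{\it Step 1: Vanishing.}
For $s\ge1$, let $f^s:X^s\to Y$ be the $s$-fold fiber product, and let $L^{(s)}$ be the tensor product of the $s$ pull-backs of $L$.
The morphism $f^s$ is flat with reduced Gorenstein fibers and is smooth over $U_Y$, so $X^s$ is normal.
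Locally it is a fiber product of toric morphisms over a toric chart of $Y$.
Thus $f^s$ is again weakly semi-stable, and $X^s$ has rational Gorenstein singularities.
The K\"unneth formula gives
$$
	Rf^s_*(K_{X^s/Y}\ot L^{(s)})\simeq\CC^{\ot s},
$$
where the tensor power is derived.

Let $A$ be any ample line bundle on $Y$.
The numerical dimension of $L^{(s)}$ on a general fiber is $s(n-\delta)$.
Hence the nef line bundle $L^{(s)}\ot(f^s)^*A$ has numerical dimension at least $m+s(n-\delta)=\dim X^s-s\delta$.
It follows that
\begin{equation}\label{van}
	H^q(Y,\CC^{\ot s}\ot K_Y\ot A)=0\quad\text{for } q>s\delta.
\end{equation}

{\it Step 2: Amplitude.}
Take $s=1$ and $A$ sufficiently ample in \eqref{van}.
By Serre's theorems, $\CH^q(\CC)=0$ for $q>\delta$.
Since $f$ is flat, we have $\CC\otL\BC(y)\simeq R\Gamma(X_y,(K_{X/Y}\ot L)|_{X_y})$ for all $y\in Y$, and this complex has no cohomology in negative degrees.
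So $\CC$ has Tor-amplitude in $[0,\delta]$, and is represented by a complex $F^0\to\cdots\to F^\delta$ of vector bundles.
By \ref{cores}, we may assume that $F^0,\ldots,F^{\delta-1}$ are nef.

{\it Step 3: The last term.}
Put $\CF:=\CH^\delta(\CC)$, and let $A$ be very ample.
The complex $\CC^{\ot s}$ has no cohomology above degree $s\delta$, and $\CH^{s\delta}(\CC^{\ot s})=\CF^{\ot s}$.
By \eqref{van} and \ref{reg}, the sheaf $\CF^{\ot s}\ot K_Y\ot A^{m+1}$ is globally generated for every $s$.
Let $\gamma$ be a morphism from a smooth projective curve to $Y$.
Any invertible quotient $N$ of $\gamma^*\CF$ satisfies $s\deg N+\deg\gamma^*(K_Y\ot A^{m+1})\ge0$ for all $s$, and hence $\deg N\ge0$.
Thus $\CF$ is nef.

Finally, let $N$ be an invertible quotient of $\gamma^*F^\delta$.
If the composition $\gamma^*F^{\delta-1}\to N$ is non-zero, then $\deg N\ge0$ because $F^{\delta-1}$ is nef.
Otherwise $N$ is a quotient of $\gamma^*\CF$, and again $\deg N\ge0$.
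Therefore $F^\delta$ is nef.
\end{proof}

\section{Removing a finite group action}

It is convenient to allow symmetries in the construction of examples.
In this section we show that doing so produces no additional complexes.

\begin{dfn}\label{model}
A {\it model} over $Y$ is a triple $(f,G,L)$ consisting of
\begin{itemize}
\item[(i)] a smooth projective morphism $f:X\to Y$ with connected fibers,
\item[(ii)] a finite group $G$ acting on $X$ over $Y$, not necessarily faithfully, such that $X_y/G$ is rationally connected for every $y\in Y$, and
\item[(iii)] a $G$-linearized nef line bundle $L$ on $X$.
\end{itemize}
The {\it direct image} of the model is the invariant part $Rf_*(K_{X/Y}\ot L)^G\in D^b(Y)$, and its {\it defect} is $\delta(L/Y)$.
An object of $D^b(Y)$ is {\it realizable with defect $\delta$} if it is isomorphic to the direct image of a model of defect $\delta$ with $G=\{1\}$.
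\qedd
\end{dfn}

One cannot simply divide by $G$, since $L$ need not descend.
We first replace $L$ with a $|G|$-th power which has the same adjoint direct image.

\begin{prop}\label{remove}
The direct image of a model of defect $\delta$ is realizable with defect $\delta$.
\end{prop}

\begin{proof}
Let $(f,G,L)$ be the model, and put $N:=|G|$.

{\it Step 1: Passing to an $N$-th power.}
Consider
$$
	\pi:X_1:=\BP(L\oplus\CO_X^{\oplus(N-1)})\to X,\qquad L_1:=\CO_{X_1}(N),\qquad f_1:=f\circ\pi,
$$
with the induced actions of $G$.
The line bundle $L_1$ is nef.
The relative Euler sequence gives an equivariant isomorphism $K_{X_1/X}\ot L_1\cong\pi^*L$.
Hence
$$
	R\pi_*(K_{X_1/Y}\ot L_1)\simeq K_{X/Y}\ot L
$$
equivariantly.

The class $\xi=c_1(\CO_{X_1}(1))$ satisfies $\xi^{N-1+i}=\xi^{N-1}\cdot\pi^*c_1(L)^i$ for $i\ge0$, and $\xi^{N-1}$ is the class of the section $\BP(L)$.
Thus the dimension of the fibers and the numerical dimension on the fibers both increase by $N-1$, and the defect is unchanged.
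A general fiber of $X_{1,y}/G\to X_y/G$ is a finite quotient of $\BP^{N-1}$.
So $X_{1,y}/G$ is rationally connected by \cite{GHS}.

{\it Step 2: Descent.}
The stabilizer of any point of $X_1$ acts trivially on the corresponding fiber of $L_1$, because $L_1$ is the $N$-th power of a linearized line bundle.
In particular, we may divide $G$ by the kernel of its action on $X_1$, and assume that this action is faithful.
Let $a:X_1\to X_2:=X_1/G$ be the quotient map, and $f_2:X_2\to Y$ the induced morphism.
Then $L_1\cong a^*L_2$ equivariantly for a line bundle $L_2$ on $X_2$, and $L_2$ is nef.

Duality for $a$ gives $(a_*K_{X_1})^G=\omega_{X_2}$.
Let $b:X_3\to X_2$ be the functorial resolution, which is projective and commutes with smooth morphisms (\cite[Theorem 3.36]{Ko07}).
Put $L_3:=b^*L_2$ and $f_3:=f_2\circ b$.
Quotient singularities are rational, so $Rb_*K_{X_3}\simeq\omega_{X_2}$.
Consequently,
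$$
	Rf_{3*}(K_{X_3/Y}\ot L_3)
	\simeq Rf_{2*}(\omega_{X_2}\ot L_2)\ot K_Y^{-1}
	\simeq Rf_{1*}(K_{X_1/Y}\ot L_1)^G.
$$

{\it Step 3: Smoothness.}
Let $x\in X_1$ have stabilizer $H$, and let $T$ be the tangent space at $x$ of the fiber of $f_1$.
By averaging, there is an $H$-equivariant morphism $z:U\to T$, defined on an $H$-stable affine neighborhood $U$ of $x$, such that $z(x)=0$ and $dz_x$ is the identity on $T$.
The equivariant morphism $(z,f_1):U\to T\times Y$ is \'etale at $x$.
It follows that both morphisms
$$
	X_2\longleftarrow U/H\longrightarrow (T/H)\times Y
$$
are \'etale at the image of $x$.
By functoriality, $X_3$ is \'etale locally isomorphic over $Y$ to the product of $Y$ with the resolution of $T/H$.
Hence $f_3$ is smooth, and $X_{3,y}$ is a resolution of $X_{1,y}/G$ for every $y$.
In particular, the fibers of $f_3$ are rationally connected.
Numerical dimension is preserved under pull-back by surjective morphisms, so $\delta(L_3/Y)=\delta(L_1/Y)=\delta$.
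\end{proof}

\begin{lem}\label{tensor}
If $\CC$ and $\CC'$ are realizable with defects $\delta$ and $\delta'$, then $\CC\otL\CC'$ is realizable with defect $\delta+\delta'$.
\end{lem}

\begin{proof}
Take the fiber product over $Y$ of the two realizations, with the tensor product of the two nef line bundles, and apply the K\"unneth formula.
Dimensions and numerical dimensions of the fibers add up.
\end{proof}

\section{Vector bundles which are unipotent along the fibers}

We construct models from linear algebra on $Y$.
Fix an integer $k\ge0$.
Let $e_1,\ldots,e_k$ be the standard basis of $\BZ^k$, and put $e_I:=\sum_{a\in I}e_a$ for $I\subset\{1,\ldots,k\}$.

\begin{dfn}\label{system}
A {\it $k$-system} is a graded vector bundle $W=\bigoplus_{\bi\in\BZ_{\ge0}^k}W_\bi$ of finite rank on $Y$, together with pairwise commuting endomorphisms $\theta_1,\ldots,\theta_k$ such that $\theta_a(W_\bi)\subset W_{\bi+e_a}$.
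A {\it group of symmetries} of $W$ is a subgroup $\Sigma\subset\mathfrak{S}_k$ acting on $W$ by bundle automorphisms, with $\sigma(W_\bi)=W_{\sigma(\bi)}$ and $\sigma\theta_a\sigma^{-1}=\theta_{\sigma(a)}$.

Let $\epsilon_1,\ldots,\epsilon_k$ be the generators of an exterior algebra, and write $\epsilon_I$ for the ordered product over $I$.
We define a complex $\Kos(W)$ by
$$
	\Kos^q(W):=\bigoplus_{|I|=q}\epsilon_I\ot W_{e_I},\qquad
	d(\epsilon_I\ot w):=\sum_{a=1}^k(\epsilon_a\wedge\epsilon_I)\ot\theta_aw .
$$
The group $\Sigma$ acts on $\Kos(W)$ through its action on $W$ and by $\sigma(\epsilon_a)=\epsilon_{\sigma(a)}$.
\qedd
\end{dfn}

If $W$ is a $k$-system, then so is $\Sym^jW$, where the $\theta_a$ act as derivations.

\begin{notation}\label{curve}
Fix $g\ge1$ and put $r:=2g+1$.
Let $C$ be the smooth projective curve of genus $g$ given by $v^2=u^r-1$.
The group $\mu_r$ acts on $C$ by multiplication on $u$, with quotient $\BP^1$.
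Put $\eta:=du/v$, and let $\chi$ be the character, of order $r$, by which $\mu_r$ acts on $\eta$.
The forms $\eta,u\eta,\ldots,u^{g-1}\eta$ are a basis of $H^0(C,K_C)$, and the Dolbeault class of $\ol\eta\ot\eta$ spans $H^1(C,K_C)$.
Hence
\begin{equation}\label{chars}
	H^0(C,K_C)=\chi\oplus\chi^2\oplus\cdots\oplus\chi^g,\qquad H^1(C,K_C)=\chi^0 .
\end{equation}
Put $Z:=C^k$, and let $p:Z\times Y\to Y$ be the projection.
We denote by $\eta_a$ the pull-back of $\eta$ from the $a$-th factor, and set $\Omega:=\eta_1\wedge\cdots\wedge\eta_k$.

For a $k$-system $W$, let $V(W)$ be the $C^\infty$ vector bundle $p^*W$ with the operator
$$
	\rdb_{V}:=\rdb+\sum_{a=1}^k\ol\eta_a\ot\theta_a .
$$
The forms $\ol\eta_a$ are closed, and the $\theta_a$ are holomorphic and commute.
So $\rdb_V^2=0$, and $V(W)$ is a holomorphic, hence algebraic, vector bundle on $Z\times Y$.
\qedd
\end{notation}

Operators of this shape are familiar from Simpson's work on Higgs bundles \cite{Si}.
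The computation in \ref{isotypic} below is close in spirit to the derivative complex of Green and Lazarsfeld \cite{GL}.

We record three properties of $V(W)$.
First, the sums $\bigoplus_{|\bi|\ge c}p^*W_\bi$, where $|\bi|$ is the sum of the entries of $\bi$, form a filtration of $V(W)$ by holomorphic sub-bundles.
The associated graded bundle is $p^*W$ with its usual holomorphic structure.
In particular, $V(W)$ is nef if $W$ is nef.
Secondly,
$$
	\det V(W)=p^*\det W,\qquad \Sym^jV(W)=V(\Sym^jW).
$$
Thirdly, let $\Sigma$ be a group of symmetries of $W$, and put $G:=\mu_r^k\rtimes\Sigma$.
This group acts on $Z$.
We let it act on $W$ in such a way that $\mu_r^k$ acts on $W_\bi$ by the character $\chi^\bi:=\chi^{i_1}\boxtimes\cdots\boxtimes\chi^{i_k}$.
Since $\ol\eta$ has character $\chi^{-1}$, the operator $\rdb_V$ is $G$-invariant, and $V(W)$ is $G$-linearized.

Let $\psi$ be the character by which $G$ acts on $\Omega$.
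Its restriction to $\mu_r^k$ is $\chi^{(1,\ldots,1)}$.

\begin{lem}\label{isotypic}
Let $S$ be a $k$-system with a group of symmetries $\Sigma$.
Suppose that all entries of $\bi$ are at most $g$ whenever $S_\bi\ne0$.
Then the $\psi$-isotypic component of $Rp_*(K_Z\ot V(S))$ is isomorphic to $\Kos(S)^\Sigma$ in $D^b(Y)$.
\end{lem}

\begin{proof}
By GAGA, we may work in the analytic topology.
Then $Rp_*(K_Z\ot V(S))$ is represented by the direct image of the Dolbeault complex $\big(\CA^{0,\bullet}(K_Z\ot V(S)),\rdb_V\big)$.
Let $\CD$ be the part of this direct image on which $\mu_r^k$ acts by $\chi^{(1,\ldots,1)}$.
Define
$$
	\iota:\Kos(S)\to\CD,\qquad \epsilon_I\ot w\mapsto\ol\eta_I\ot\Omega\ot p^*w ,
$$
where $\ol\eta_I$ is the ordered product of the $\ol\eta_a$ with $a\in I$.
The image lies in $\CD$, because the characters of $\ol\eta_I$ and of $w\in S_{e_I}$ cancel.
The definition of $\rdb_V$ shows that $\iota$ is a morphism of complexes.

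We claim that $\iota$ is a quasi-isomorphism.
It respects the finite filtrations by $|\bi|$, so it suffices to check this on the associated graded complexes.
There the $\theta_a$ act as zero, and the map on the $q$-th cohomology sheaves is
\begin{equation}\label{gr}
	\bigoplus_{|I|=q}\epsilon_I\ot S_{e_I}\longrightarrow
	\bigoplus_{\bi}H^q(Z,K_Z)_{\chi^{(1,\ldots,1)-\bi}}\ot S_\bi .
\end{equation}
Here the subscript denotes an isotypic component.
Let $0\le i\le g$.
By \eqref{chars}, the character $\chi^{1-i}$ occurs in $H^\bullet(C,K_C)$ once for $i=0$, with generator $\eta$, and once for $i=1$, with generator $\ol\eta\ot\eta$.
It does not occur for $2\le i\le g$, since $1-i$ is then congruent modulo $2g+1$ to one of $g+2,\ldots,2g$.
By the K\"unneth formula, the only non-zero summands on the right side of \eqref{gr} have $\bi=e_I$ with $|I|=q$.
For such $\bi$, the isotypic component is the line spanned by $\ol\eta_I\ot\Omega$.
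So \eqref{gr} is an isomorphism, and the claim follows.

The map $\iota$ is $G$-equivariant as a map $\Kos(S)\ot\BC\Omega\to\CD$, where $G$ acts on $\Kos(S)$ through $\Sigma$.
Taking $\psi$-isotypic components proves the lemma.
\end{proof}

\begin{prop}\label{key}
Let $W\ne0$ be a $k$-system with a group of symmetries $\Sigma$, and suppose that the vector bundle $W$ is nef.
Then, for every $j\ge1$, the complex
$$
	\Kos(\Sym^jW)^\Sigma\ot\det W
$$
is realizable with defect $k$.
\end{prop}

\begin{proof}
Choose $g$ so large that \ref{isotypic} applies to $S=\Sym^jW$.
Put $V:=V(W)$ and $\rho:=\rank W$, and consider
$$
	\pi:X:=\BP(V)\to Z\times Y,\qquad L:=\CO_X(\rho+j),\qquad f:=p\circ\pi .
$$
The line bundle $L$ is nef and $G$-linearized.
Since $K_{X/Z\times Y}=\CO_X(-\rho)\ot\pi^*\det V$, we have
$$
	Rf_*(K_{X/Y}\ot L)\simeq Rp_*(K_Z\ot V(S))\ot\det W
$$
equivariantly.
The group $G$ acts on the line bundle $\det W$ by a character $\psi'$.
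Multiply the linearization of $L$ by $(\psi\psi')^{-1}$.
By \ref{isotypic}, the invariant part is then $\Kos(S)^\Sigma\ot\det W$.

The quotient $X_y/G$ maps onto the unirational variety $Z/G=(\BP^1)^k/\Sigma$, and a general fiber is a finite quotient of $\BP^{\rho-1}$.
So $X_y/G$ is rationally connected by \cite{GHS}, and $(f,G,L)$ is a model.
The restriction of $V$ to $Z\times\{y\}$ is a successive extension of trivial bundles, so its Chern classes vanish.
Therefore $\nu(L|_{X_y})=\rho-1$, while $\dim X_y=k+\rho-1$.
The model has defect $k$, and \ref{remove} finishes the proof.
\end{proof}

\section{Realization of arbitrary complexes}

The factor $\det W$ in \ref{key} is positive, and we have to cancel it.
This is possible because it does not depend on $j$, while the negativity hidden in $\Kos(\Sym^jW)$ grows linearly with $j$.

Let $A$ be a globally generated line bundle on $Y$.
Then $m+1$ general sections of $A$ have no common zero, and they define an exact sequence of vector bundles
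\begin{equation}\label{euler}
	0\to A^{-1}\to T\xrightarrow{\ \tau\ }Q\to0,\qquad T:=\CO_Y^{\oplus(m+1)} .
\end{equation}
The bundle $Q$ is nef of rank $m$, and $\det Q=A$.
Locally on $Y$, we choose a frame $z,x_1,\ldots,x_m$ of $T$ such that $z$ generates $A^{-1}$.

\begin{lem}\label{neg}
Let $A$ be a globally generated line bundle on $Y$.

{\rm (1)} The line bundle $A^{-1}$, placed in degree $0$, is realizable with defect $m$.

{\rm (2)} There is a complex $\CC$, realizable with defect $1$, such that $\CH^0(\CC)\cong A^{-1}$.
\end{lem}

\begin{proof}
(1)
Define an $m$-system $W$ by $W_0:=T$ and $W_{e_a}:=Q$ for $a=1,\ldots,m$, all other graded pieces being zero.
Let $\theta_a$ be $\tau:W_0\to W_{e_a}$ on $W_0$, and zero on the other pieces.
All products $\theta_a\theta_b$ vanish.
The group $\Sigma=\mathfrak{S}_m$ acts by permuting the copies of $Q$.
The bundle $W$ is nef, and $\det W=A^m$.
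We have
$$
	\Kos^q(\Sym^jW)=\bigoplus_{|I|=q}\epsilon_I\ot\Sym^{j-q}T\ot\bigotimes_{a\in I}W_{e_a}.
$$
The group $\Sigma$ permutes the summands transitively.
The stabilizer $\mathfrak{S}_q\times\mathfrak{S}_{m-q}$ of $I=\{1,\ldots,q\}$ permutes the $q$ copies of $Q$, and acts on $\epsilon_I$ by the sign of its first factor.
Thus projection to this summand gives
\begin{equation}\label{inv}
	\Kos^q(\Sym^jW)^\Sigma\cong\Sym^{j-q}T\ot\textstyle\bigwedge^qQ\qquad(0\le q\le m).
\end{equation}

Let us identify the differential.
The sum $\bigoplus_j\Kos(\Sym^jW)$ is a differential graded algebra, in which the elements of $W$ commute and the $\epsilon_a$ anti-commute.
Write $w_{ia}:=\theta_ax_i$.
Then $dz=0$ and $dx_i=\sum_a\epsilon_a\ot w_{ia}$.
For $i_1<\cdots<i_q$, the product $dx_{i_1}\cdots dx_{i_q}$ is $\Sigma$-invariant, and its coefficient of $\epsilon_1\wedge\cdots\wedge\epsilon_q$ is $\det(w_{i_ba})_{1\le a,b\le q}$.
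So these products correspond to a frame of $\bigwedge^qQ$ under \eqref{inv}.
It follows that $\bigoplus_j\Kos(\Sym^jW)^\Sigma$ is locally the de Rham complex of the polynomial ring $\CO_Y[z][x_1,\ldots,x_m]$ over $\CO_Y[z]$.
By the algebraic Poincar\'e lemma, the inclusion
$$
	A^{-j}=\Sym^j(A^{-1})\hookrightarrow\Kos(\Sym^jW)^\Sigma
$$
is a quasi-isomorphism.
Now apply \ref{key} with $j=m+1$.

(2)
Consider the $1$-system
\begin{equation}\label{one}
	W_0:=T,\qquad W_1:=Q,\qquad\theta_1:=\tau ,
\end{equation}
for which $\det W=A$.
The complex $\Kos(\Sym^jW)$ is
$$
	\Sym^jT\to\Sym^{j-1}T\ot Q,\qquad P\mapsto\sum_i\frac{\partial P}{\partial x_i}\ot\tau(x_i),
$$
and its kernel is $A^{-j}$.
Apply \ref{key} with $j=2$ and $\Sigma=\{1\}$.
\end{proof}

\begin{proof}[Proof of \ref{mt}]
Choose a very ample line bundle $H$ such that all $E^q\ot H$ are globally generated.
Define a $k$-system $W$ by placing $E^q\ot H$ in degree $e_1+\cdots+e_q$, for $q=0,\ldots,k$.
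Let $\theta_{q+1}$ be $(-1)^qd^q$ on $E^q\ot H$, where $d^q$ is the differential of $E^\bullet\ot H$, and zero on the other pieces.
All products $\theta_a\theta_b$ vanish, because $d^{q+1}d^q=0$.
By construction, $\Kos(W)=E^\bullet\ot H$.

Suppose that $W\ne0$.
By \ref{key} with $j=1$ and $\Sigma=\{1\}$, the complex
\begin{equation}\label{twisted}
	E^\bullet\ot A,\qquad A:=H\ot\det W,
\end{equation}
is realizable with defect $k$.
The line bundle $A$ is globally generated.
By \ref{neg}\,(1) and \ref{tensor}, $E^\bullet$ is realizable with defect $k+m$.
If $W=0$, take any realization of defect $k+m$ obtained in this way and multiply $X$ by $\BP^2$, with the additional factor $\CO_{\BP^2}(1)$ in $L$.
This realizes the zero complex with the same defect.

For the last assertion, let $A$ be ample and $E^\bullet=A^{-1}[-k]$.
Then $H^{k+m}(Y,E^\bullet\ot K_Y\ot A)=H^m(Y,K_Y)\ne0$.
By \eqref{van} with $s=1$, every realization of $E^\bullet$ has defect at least $k+m$.
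\end{proof}

\begin{proof}[Proof of \ref{cor}]
(i)
The case of vanishing higher direct images is \ref{mt} with $k=0$.
For the other case, let $E$ be the given bundle.
By \eqref{twisted}, $E\ot A$ is realizable with defect $0$ for some globally generated $A$ (if $E=0$, use $\CO(1)$ on $\BP^2\times Y$).
Tensor it with the complex in \ref{neg}\,(2), and use \ref{tensor}.

(ii)
Apply \ref{mt} to a presentation $E^{q-1}\to E^q$ of the sheaf by vector bundles.

(iii)
Since $Y$ is smooth and projective, \ref{mt} applies to every object of $D^b(Y)$ after a shift.
If $m\ge2$, there is a non-zero class in $\Ext^2(\BC(y),\BC(y))$ for any point $y$.
The cone of the corresponding morphism $\BC(y)\to\BC(y)[2]$ does not split.

(iv)
Let $\Gamma\subset\Pic^0(Y)$ be the given closed subset.
The Fourier--Mukai transform is an equivalence \cite{Mu}, so $\CO_\Gamma$ is the transform of some $\CC\in D^b(Y)$.
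Realize $\CC[-q]$ for a large $q$.
As $K_Y$ is trivial, base change gives
$$
	H^q(X,K_X\ot L\ot f^*P)=H^0(Y,\CC\ot P)=\CO_\Gamma\ot\BC(P),
$$
and this is non-zero exactly when $P\in\Gamma$.
\end{proof}

\section{Generalized pairs and higher powers}

We recall the definition of a generalized klt-trivial fibration (\cite[\S\S 2.3--2.4]{JLX}) in the special case that we need.
Let $f:X\to Y$ be a morphism of smooth projective varieties with $f_*\CO_X=\CO_Y$.
Let $L$ be a nef Cartier divisor on $X$, and let $B$ be a $\BQ$-divisor, not necessarily effective.
Then $f:(X,B+L)\to Y$ is a {\it generalized klt-trivial fibration} if
\begin{itemize}
\item[(i)] $(X,B)$ is sub-klt over the generic point of $Y$,
\item[(ii)] $\rank f_*\CO_X(\lceil\mathbf{A}(X,B)\rceil)=1$, where $\mathbf{A}(X,B)$ is the discrepancy b-divisor, and
\item[(iii)] $K_X+B+L\sim_\BQ f^*N$ for a $\BQ$-divisor $N$ on $Y$.
\end{itemize}
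For a birational model $\mu:Y'\to Y$, let $f':X'\to Y'$ be an induced fibration, and let $(X',B')$ be the crepant pull-back of $(X,B)$.
The discriminant is $B_{Y'}=\sum_P(1-t_P)P$, where $t_P$ is the log canonical threshold of $f'^*P$ with respect to $(X',B')$ over the generic point of the prime divisor $P$.
The {\it moduli b-divisor} has trace $\mu^*N-K_{Y'}-B_{Y'}$ on $Y'$.

\begin{proof}[Proof of \ref{gp}]
(1)
We use additive notation.
By \ref{mt}, there are a smooth $f:X\to Y$ and a nef $L$ with $Rf_*\CO_X(K_{X/Y}+L)\simeq\CO_Y(\Lambda)$.
Let $D\ge0$ be the zero divisor of the evaluation map $f^*\CO_Y(\Lambda)\to\CO_X(K_{X/Y}+L)$.
Since the higher direct images vanish, the direct image commutes with base change.
Thus $D$ contains no fiber of $f$.
Put $B:=-D$.
Then $(X,B)$ is sub-klt, and
$$
	K_X+B+L\sim f^*(K_Y+\Lambda).
$$
On a resolution $\beta:\widetilde X\to X$, the trace of $\mathbf{A}(X,B)$ is $K_{\widetilde X/X}+\beta^*D$.
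Hence $f_*\CO_X(\lceil\mathbf{A}(X,B)\rceil)=f_*\CO_X(D)=\CO_Y$, and $f$ is a generalized klt-trivial fibration.

Let $\mu:Y'\to Y$ be a birational morphism from a smooth projective variety, and put $X':=X\times_YY'$.
Then $f'$ is smooth and $B'=-D'-f'^*K_{Y'/Y}$, where $D'$ is the pull-back of $D$.
Over the generic point of a prime divisor $P\subset Y'$, the divisor $f'^*P$ is smooth and is not contained in $D'$.
Therefore $t_P=1+\operatorname{mult}_PK_{Y'/Y}$, that is, $B_{Y'}=-K_{Y'/Y}$.
The trace of the moduli b-divisor on $Y'$ is
$$
	\mu^*(K_Y+\Lambda)-K_{Y'}+K_{Y'/Y}=\mu^*\Lambda .
$$

(2)
Let $W$ be the $1$-system \eqref{one}, and put $\rho:=\rank W$.
We use \ref{curve} with $k=1$ and $g=1$, so that $C$ is an elliptic curve, and we ignore the group action.
Put $X:=\BP(V(W))$ and $L:=\CO_X(\rho+2)$.
Both $L$ and $K_{X/Y}\ot L=\CO_X(2)\ot f^*A$ are nef, and
$$
	f_*\big((K_{X/Y}\ot L)^\ell\big)=p_*V(S)\ot A^\ell,\qquad S:=\Sym^{2\ell}W .
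$$
The cohomology of $\CO_C$ is spanned by $1$ and $\ol\eta$.
By the filtration argument in the proof of \ref{isotypic}, the inclusion of $[S\xrightarrow{\theta_1}\ol\eta\ot S]$ into the direct image of the Dolbeault complex of $V(S)$ is a quasi-isomorphism.
So $p_*V(S)=\ker(\theta_1:S\to S)$.
Since $\theta_1$ is homogeneous, this kernel is the direct sum of its graded pieces.
The piece of degree $0$ is $A^{-2\ell}$, as we saw in the proof of \ref{neg}\,(2).
Tensoring with $A^\ell$ gives the summand $A^{-\ell}$.
\end{proof}

\begin{rem}
Take $Y=\BP^1$ and $A=\CO(1)$ in the last proof.
Locally $\theta_1=w\,\partial/\partial x_1$ with $w=\tau(x_1)$, and its kernel on $\Sym W$ is generated by $z$ and $w$.
Thus
$$
	f_*\big((K_{X/Y}\ot L)^\ell\big)\cong\Sym^{2\ell}\big(\CO(1)\oplus\CO(-1)\big)\ot\CO(\ell),
$$
which is \eqref{first} for $\ell=1$.
These sheaves also have positive summands.
Accordingly, our examples say nothing against subadditivity of Kodaira dimensions for generalized pairs over a base of general type.
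They show that it cannot be derived from weak positivity of these direct images.
\qedd
\end{rem}

For the powers of $L$ itself, the positive summands can be removed in all degrees at once.
It suffices to replace the character $\chi$ with a flat line bundle of infinite order.

\begin{prop}\label{ring}
Let $E$ be a non-zero vector bundle on $Y$.
Then there exist a smooth projective morphism $f:X\to Y$ with connected fibers and a nef line bundle $L$ on $X$ such that
$$
	\bigoplus_{\ell\ge0}f_*L^\ell\cong\bigoplus_{\ell\ge0}\Sym^\ell E
$$
as graded $\CO_Y$-algebras.
In particular, the section ring of any line bundle on $Y$ is isomorphic, as a graded ring, to the section ring of a nef line bundle.
\end{prop}

\begin{proof}
Choose an exact sequence $0\to E\to W_0\xrightarrow{\tau}W_1\to0$ of vector bundles with $W_0$ globally generated.
Let $C$ be a smooth projective curve of genus $2$, and let $P\in\Pic^0(C)$ have infinite order.
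Since $h^1(C,P)=1$, there is a $P$-valued $(0,1)$-form $\beta$ with non-zero Dolbeault class.
Let $p:C\times Y\to Y$ be the projection, and let $V$ be the bundle $p^*W_0\oplus(P\boxtimes W_1)$ with the holomorphic structure $\rdb+\beta\ot\tau$.
It is an extension of $p^*W_0$ by $P\boxtimes W_1$, hence nef, and it contains $p^*E$ as a holomorphic sub-bundle.
This gives an injective homomorphism of algebras $\bigoplus_\ell\Sym^\ell E\to\bigoplus_\ell p_*\Sym^\ell V$.

The bundle $\Sym^\ell V$ has a filtration with graded pieces $P^i\boxtimes(\Sym^{\ell-i}W_0\ot\Sym^iW_1)$, $0\le i\le\ell$.
Since $H^0(C,P^i)=0$ for $i>0$, the sheaf $p_*\Sym^\ell V$ injects into $\Sym^\ell W_0$.
Its image lies in the kernel of the connecting homomorphism
$$
	\Sym^\ell W_0\to H^1(C,P)\ot\Sym^{\ell-1}W_0\ot W_1 .
$$
This homomorphism is $[\beta]$ times the derivation induced by $\tau$, so its kernel is $\Sym^\ell E$.
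Hence $p_*\Sym^\ell V=\Sym^\ell E$, and we take $X=\BP(V)$ and $L=\CO_X(1)$.
\end{proof}

\section{Around Griffiths positivity}

The curvature theorems of \cite{Be} and \cite{MT}, on which \cite{FT} builds, use Nakano semi-positivity of the coefficient bundle.
Besides nefness, the other natural substitute for this assumption is Griffiths positivity.
It leads to the same universality, with a shorter proof, because no determinant factor has to be cancelled.

\begin{thm}\label{Gp}
Let $E^\bullet=[E^0\to\cdots\to E^k]$ be a complex of vector bundles on $Y$.
Put $X:=\BP^{k+2}\times Y$, and let $f:X\to Y$ be the projection.
Then there is a holomorphic vector bundle $M$ on $X$, admitting a smooth Griffiths positive Hermitian metric, such that $Rf_*(K_{X/Y}\ot M)\simeq E^\bullet$.
\end{thm}

\begin{proof}
Put $E^{k+1}:=0$ and apply \ref{cores}.
We obtain a complex $(F^\bullet,d)$ in degrees $0,\ldots,k+1$, quasi-isomorphic to $E^\bullet$, in which $F^0,\ldots,F^k$ are direct sums of very ample line bundles.
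The last term $F^{k+1}$ is a quotient of $F^k$, because $\CH^{k+1}(E^\bullet)=0$.
So all $F^q$ are Griffiths positive.

Put $n:=k+2$ and $Z:=\BP^n$, and let $\omega$ be the Fubini--Study form.
For $0\le q\le n-1$, the bundle
$$
	N_q:=\Omega_Z^q\ot K_Z^{-1}\cong\textstyle\bigwedge^{n-q}T_Z
$$
is Griffiths positive.
The cohomology of $K_Z\ot N_q=\Omega_Z^q$ is one-dimensional, lies in degree $q$, and is spanned by $\omega^q$.
Exterior multiplication by $\omega$ defines $\rdb$-closed $(0,1)$-forms $\beta_q$ with values in $\Hom(N_q,N_{q+1})$.
We choose their signs so that $\beta_q\wedge\omega^q=\omega^{q+1}$.

For $\ep\ge0$, let $M_\ep$ be the $C^\infty$ bundle $\bigoplus_{q=0}^{k+1}N_q\boxtimes F^q$ with the operator
$$
	\rdb_\ep:=\rdb+\ep\sum_{q=0}^k\beta_q\ot d^q .
$$
Since $d^{q+1}d^q=0$, we have $\rdb_\ep^2=0$.
Put $M:=M_1$.
The assignment $F^q\ni w\mapsto\omega^q\ot w$ is a morphism from $F^\bullet$ to the direct image of the Dolbeault complex of $K_{X/Y}\ot M$.
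It is a quasi-isomorphism on the graded pieces of the filtration by the index $q$, and hence a quasi-isomorphism.
Thus $Rf_*(K_{X/Y}\ot M)\simeq E^\bullet$.

The direct sum metric $h$ on $M_0$ is Griffiths positive.
The curvature of $(M_\ep,h)$ depends continuously on $\ep$, and $X$ is compact.
So $(M_\ep,h)$ is Griffiths positive for small $\ep>0$.
Multiplication by $\ep^q$ on the $q$-th summand is a holomorphic isomorphism $M\cong M_\ep$, and this gives the required metric on $M$.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[AK]{AK}
D.~Abramovich and K.~Karu,
\emph{Weak semistable reduction in characteristic $0$},
Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[At]{At}
M.~F.~Atiyah,
\emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Be]{Be}
B.~Berndtsson,
\emph{Curvature of vector bundles associated to holomorphic fibrations},
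Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem[BH]{BH}
C.~Birkar and C.~D.~Hacon,
\emph{Variations of generalised pairs},
arXiv:2204.10456.

\bibitem[BZ]{BZ}
C.~Birkar and D.-Q.~Zhang,
\emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[DPS]{DPS}
J.-P.~Demailly, T.~Peternell and M.~Schneider,
\emph{Compact complex manifolds with numerically effective tangent bundles},
J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Fi]{Fi}
S.~Filipazzi,
\emph{On a generalized canonical bundle formula and generalized adjunction},
arXiv:1807.04847.

\bibitem[Fn]{Fn}
O.~Fujino,
\emph{Direct images of relative pluricanonical bundles},
Algebr. Geom. \textbf{3} (2016), 50--62.

\bibitem[FT]{FT}
O.~Fujino and S.~Takayama,
\emph{Metric nefness of direct image sheaves under weakly semi-stable K\"ahler morphisms},
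arXiv:2611.10391.

\bibitem[Ft]{Ft}
T.~Fujita,
\emph{On K\"ahler fiber spaces over curves},
J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem[GHS]{GHS}
T.~Graber, J.~Harris and J.~Starr,
\emph{Families of rationally connected varieties},
J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GL]{GL}
M.~Green and R.~Lazarsfeld,
\emph{Higher obstructions to deforming cohomology groups of line bundles},
J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[HP]{HP}
C.~Hacon and M.~P\u aun,
\emph{On the canonical bundle formula and adjunction for generalized K\"ahler pairs},
arXiv:2404.12007.

\bibitem[H\"o]{Ho}
A.~H\"oring,
\emph{Positivity of direct image sheaves -- a geometric point of view},
Enseign. Math. \textbf{56} (2010), 87--142.

\bibitem[JLX]{JLX}
J.~Jiao, J.~Liu and L.~Xie,
\emph{On generalized lc pairs with b-log abundant nef part},
arXiv:2202.11256.

\bibitem[Ka]{Ka}
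Y.~Kawamata,
\emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Ko1]{Ko86}
J.~Koll\'ar,
\emph{Higher direct images of dualizing sheaves I, II},
Ann. of Math. \textbf{123} (1986), 11--42; \textbf{124} (1986), 171--202.

\bibitem[Ko2]{Ko07}
J.~Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Studies 166, Princeton Univ. Press, 2007.

\bibitem[La]{La}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[Mo]{Mo}
C.~Mourougane,
\emph{Images directes de fibr\'es en droites adjoints},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 893--916.

\bibitem[MT]{MT}
C.~Mourougane and S.~Takayama,
\emph{Hodge metrics and the curvature of higher direct images},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 905--924.

\bibitem[Mu]{Mu}
S.~Mukai,
\emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves},
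Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Si]{Si}
C.~Simpson,
\emph{Higgs bundles and local systems},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\bibitem[Vi]{Vi}
E.~Viehweg,
\emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces},
Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\end{thebibliography}

\end{document}
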